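\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathbf{M}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\FT}{\mathbf{T}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\FE}{\mathbf{E}}
\newcommand{\FB}{\mathbf{B}}
\newcommand{\SE}{\mathsf{E}}
\newcommand{\SB}{\mathsf{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
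\newcommand{\fh}{\mathfrak{h}}
\newcommand{\nb}{n_{\rm b}}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\begin{document}

\title[Stability threshold for the Vlasov-Maxwell-Boltzmann system]
{Stability threshold for the Vlasov-Maxwell-Boltzmann system with a
non-uniform ionic background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-species hard-sphere Vlasov-Maxwell-Boltzmann system in
$\R^3$ with an ion density whose variation may be arbitrarily large, and
with an arbitrary constant magnetic field. The equilibrium is a local
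Maxwellian $e^{\phi(x)}\FM(\xi)$. For every $N\geq3$ we prove that it is
nonlinearly stable in $H^N$ whenever $N\sup|\na^2\phi|^{1/2}$ is smaller
than the infimum of its collision frequency. The constant is sharp: for
Gaussian potential wells, the opposite strict inequality implies
nonlinear instability in $H^N$. In the stable case, for localized
backgrounds and localized data, we show that the perturbation decays at
the optimal rate $(1+t)^{-3/8}$. The main step is to recover a quarter of
the derivative that is lost in the usual dissipation rate of the
electromagnetic field. This gain makes velocity averaging effective at
the highest order of the energy estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Consider the electrons of a dilute plasma whose ions are heavy enough to
be regarded as immobile. With all physical constants equal to one, the
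electron distribution $f(t,x,\xi)\geq0$ and the fields $\FE(t,x)$,
$\FB(t,x)$, where $x,\xi\in\R^3$, obey the Vlasov-Maxwell-Boltzmann system
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\pa_tf+\xi\cdot\na f+(\FE+\xi\times\FB)\cdot\na_\xi f=Q(f,f),\\
&\pa_t\FE-\na\times\FB=-\int_{\R^3}\xi f\,d\xi,\qquad
 \pa_t\FB+\na\times\FE=0,\\
&\na\cdot\FE=\int_{\R^3}f\,d\xi-\nb(x),\qquad \na\cdot\FB=0.
\end{aligned}\right.
\end{equation}
Here $\na=\na_x$, and $Q=Q_+-Q_-$ is the hard-sphere collision operator
\[
Q(f,g)(\xi)=\int_{\R^3\times S^2}|(\xi-\xi_*)\cdot\om|
\{f(\xi')g(\xi_*')-f(\xi)g(\xi_*)\}\,d\om\,d\xi_*,
\]
with $\xi-\xi'=\xi_*'-\xi_*=[(\xi-\xi_*)\cdot\om]\om$.

For $\nb\equiv1$, Duan \cite{Duan} proved that the Maxwellian
$\FM=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ with zero fields is stable in $H^N$,
$N\geq4$. We ask what becomes of this theorem when the background is not
uniform. Throughout the paper $\nb$ is smooth and
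\begin{equation}\label{nb}
0<n_-\leq\nb\leq n_+<\infty,\qquad
|\pa^\al\nb(x)|\leq C_\al\lag x\rag^{-1}\quad\text{for }|\al|\geq1 .
\end{equation}
Neither $n_+-n_-$ nor the constants $C_\al$ are assumed small. By
Lemma \ref{lem.phi}, the equation
\begin{equation}\label{phi}
\De\phi=e^\phi-\nb
\end{equation}
has exactly one bounded solution. Put $\rho=e^\phi$ and $\si=e^{\phi/2}$.
For any constant vector $\bar B$, the triple $[\rho\FM,\na\phi,\bar B]$ is
a stationary solution of \eqref{VMB}. We write
\[
f=\rho\FM+\si\FM^{1/2}u,\qquad \FE=\na\phi+E,\qquad \FB=\bar B+B .
\]
With $\lag g_1,g_2\rag=\int g_1g_2\,d\xi$, the perturbation $U=[u,E,B]$
satisfies
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\pa_tu+\FT u-\si E\cdot\xi\FM^{1/2}=\rho\FL u+G,\\
&\pa_tE-\na\times B=-\si\lag u,\xi\FM^{1/2}\rag,\qquad
 \pa_tB+\na\times E=0,\\
&\na\cdot E=\si\lag u,\FM^{1/2}\rag,\qquad\na\cdot B=0,
\end{aligned}\right.
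\end{equation}
where $\FT=\xi\cdot\na+(\na\phi+\xi\times\bar B)\cdot\na_\xi$ and
\begin{equation}\label{G}
G=\FF u+\si\Ga(u,u),\qquad
\FF g=\tfrac12\xi\cdot E\,g-(E+\xi\times B)\cdot\na_\xi g .
\end{equation}
As usual, $\Ga(g_1,g_2)=\FM^{-1/2}Q(\FM^{1/2}g_1,\FM^{1/2}g_2)$ and
$\FL g=\Ga(\FM^{1/2},g)+\Ga(g,\FM^{1/2})$. The collision frequency
$\nu(\xi)=2\pi\int|\xi-\xi_*|\FM(\xi_*)\,d\xi_*$ is convex and even, so
its minimum is
\[
\nu_0=\nu(0)=4\sqrt{2\pi}.
\]

Let $\FP$ be the orthogonal projection of $L^2_\xi$ onto $\ker\FL$. We
define $a,b,c,w$ by
\begin{equation}\label{abc}
\FP u=\si\{a+b\cdot\xi+c(|\xi|^2-3)\}\FM^{1/2},\qquad w=\{\FI-\FP\}u .
\end{equation}
Write $\|g\|_s=\|\lag\na\rag^sg\|_{L^2}$, $s\in\R$, for Sobolev norms in
$x$ alone. Write $H^m$ for the Sobolev space in $(x,\xi)$, and $H^m_\nu$
for the same space with the measure $\nu\,dx\,d\xi$. For an integer
$m\geq0$, the energy functional and the dissipation rate are
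\begin{align*}
\CE_m&=\|u\|_{H^m}^2+\|[E,B]\|_m^2,\qquad
\CD_m=\|w\|_{H^m_\nu}^2+\CM_m,\\
\CM_m&=\|a\|_m^2+\|\na[b,c]\|_{m-1}^2+\|\na E\|_{m-2}^2
+\|\na^2B\|_{m-3}^2 .
\end{align*}
Let $\CH^N$ be the space with norm $\CE_N^{1/2}$. A \emph{solution} on
$[0,T]$ is a solution of \eqref{eq} with $U\in C([0,T];\CH^N)$ and
$u\in L^2(0,T;H^N_\nu)$. Data $U_0\in\CH^N$ are \emph{admissible} if they
satisfy the last line of \eqref{eq} and $\rho\FM+\si\FM^{1/2}u_0\geq0$.

Our first result is global stability. In it $|\na^2\phi|$ is the operator
norm of the Hessian matrix.

\begin{theorem}\label{thm.st}
Let $N\geq3$ be an integer, let $\bar B\in\R^3$, and let $\nb$ satisfy
\eqref{nb}. Assume that
\begin{equation}\label{H}
N\,\sup_{x}|\na^2\phi(x)|^{1/2}<\nu_0\,\inf_x\rho(x).
\end{equation}
Then there are $\eps_0,C>0$ such that all admissible data with
$\CE_N(0)\leq\eps_0^2$ generate a unique global solution of
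\eqref{eq}--\eqref{G}. It satisfies $f\geq0$ and
\begin{equation}\label{st.1}
\CE_m(t_2)+\int_{t_1}^{t_2}\CD_m\,dt\leq C\CE_m(t_1),
\qquad 0\leq m\leq N,\quad 0\leq t_1\leq t_2 .
\end{equation}
Moreover,
\begin{equation}\label{st.2}
\int_0^\infty\big(\|\na E\|_{N-\frac74}^2
+\|\na^2B\|_{N-\frac{11}4}^2\big)\,dt\leq C\CE_N(0),
\end{equation}
and $\sup_x(\|u\|_{L^2_\xi}+|E|+|B|)\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
By Lemma \ref{lem.phi}, condition \eqref{H} holds if
\[
n_-^{-1}\sup|\na^2\nb|+n_-^{-2}\sup|\na\nb|^2<(\nu_0n_-/N)^2 .
\]
It thus holds for $\nb(x/\ell)$ with $\ell$ large, whatever the ratio
$n_+/n_-$. For $\nb\equiv1$ it is automatic. In that case
Theorem \ref{thm.st} lowers the regularity in \cite[Theorem 1.4]{Duan}
from $N\geq4$ to $N\geq3$ and allows any $\bar B$. Also, \eqref{st.2} is
stronger by a quarter of a derivative than the field dissipation
$\|\na E\|_{N-2}^2+\|\na^2B\|_{N-3}^2$ obtained there.
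\end{remark}

The second result gives the decay rate. Set
\[
\eps=\CE_N(0)^{1/2}+\operatorname*{ess\,sup}_{|k|\leq1}
\big(\|\widehat{\si u_0}(k)\|_{L^2_\xi}+|[\hat E_0,\hat B_0](k)|\big).
\]
The last term is at most
$C\|u_0\|_{L^2_\xi(L^1_x)}+C\|[E_0,B_0]\|_{L^1}$.

\begin{theorem}\label{thm.dec}
In the setting of Theorem \ref{thm.st}, suppose also that
$\nb-1\in L^{6/5}(\R^3)$. If $\eps$ is small enough, then
\begin{equation}\label{dec.1}
\CE_{N-1}(t)^{1/2}\leq C\eps(1+t)^{-3/8},\qquad t\geq0 .
\end{equation}
If in addition
$\liminf_{r\to0}r^{-3}\int_{|k|\leq r}|\hat B_0|^2dk>0$, then
\begin{equation}\label{dec.2}
\liminf_{t\to\infty}t^{3/8}\|B(t)\|_{L^2}>0 .
\end{equation}
\end{theorem}

The norm of $\nb-1$ need not be small. The last hypothesis holds, for
instance, when $B_0$ is the Leray projection of $e^{-|x|^2}v$ with a small
vector $v\neq0$.

The third result shows that a condition like \eqref{H} is needed.

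\begin{theorem}\label{thm.in}
Let $N\geq3$ be an integer, let $\bar B\in\R^3$, and let $\nb$ satisfy
\eqref{nb}. Suppose that $\na\phi(x_0)=0$ and that the linear map
\[
\mathbb J(x,\xi)=(\xi,\ \na^2\phi(x_0)x+\xi\times\bar B)
\]
has an eigenvalue with real part $-\ga$, where $N\ga>\nu_0\rho(x_0)$. Then
there is $\eps_*>0$ with the following property. For every $\eps'>0$ there
are admissible data $[u_0,0,0]$, with $u_0\in C_c^\infty(\R^6)$ and
$\CE_N(0)^{1/2}\leq\eps'$, whose solution satisfies
$\CE_N(t)^{1/2}>\eps_*$ at some finite time.
\end{theorem}

For Gaussian wells the stability and instability conditions are
complementary.

\begin{corollary}\label{cor}
Let $q>0$, $\ell>\sqrt{3qe^q}$, and
\[
\phi=-q\,e^{-|x|^2/(2\ell^2)},\qquad \nb=e^\phi-\De\phi,\qquad
N_*=\nu_0\,\ell\,e^{-q}q^{-1/2}.
\]
Let $\bar B\in\R^3$ and let $N\geq3$ be an integer. If $N<N_*$,
Theorems \ref{thm.st} and \ref{thm.dec} apply. If $N>N_*$, the equilibrium
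is unstable in $\CH^N$ in the sense of Theorem \ref{thm.in}.
\end{corollary}

\begin{remark}
The number $N_*$ takes every positive value as $q$ and $\ell$ vary. Hence
for no $N\geq3$ and no $\bar B$ can $\nu_0$ in \eqref{H} be replaced by a
larger constant. We do not claim that \eqref{H} is necessary for each
individual background, and we do not treat $N=N_*$. The instability comes
from the creation of small scales in phase space. The $L^2$ norm remains
controlled by its initial value as long as $\CE_N$ is small; see
Lemma \ref{lem.zero}.
\end{remark}

\subsection{Related work and key points in the proof}

For two species, global solutions near Maxwellians were constructed by Guo
\cite{GuoVMB} on the torus and by Strain \cite{Strain} in $\R^3$. Their
decay was found by Duan and Strain \cite{DS}, and a constant background
magnetic field is allowed in \cite{JLZ}.

For one species, \cite{Duan} gave global existence and the linear rate
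$(1+t)^{-3/8}$, and left the nonlinear rate open. Li, Yang and Zhong
\cite{LYZ} settled that question by spectral analysis, for data in
velocity-weighted spaces. They also obtained faster rates for $u$ and $E$,
which we do not extend here. Chen, Yang and Zhong \cite{CYZ} proved the
rate $(1+t)^{-3/8}$ uniformly in a diffusive scaling, for small data in a
weighted $H^5$ space intersected with $L^1$. Soft potentials were treated
by Lei and Zhao \cite{LZ} with angular cutoff, and by Liu, Xu and Zhou
\cite{LXZ} without it. In all these one-species results $\nb$ is constant,
and we know of no earlier stability theorem for \eqref{VMB} with
non-constant $\nb$.

For neighbouring models, Sobolev stability is known when the inhomogeneity
is small. See \cite{UYZ} for the Boltzmann equation with a potential,
\cite{DY} for the Vlasov-Poisson-Boltzmann system, and \cite{FLMWC} for
the Navier-Stokes-Maxwell system. Large potentials have been handled in
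$L^2\cap L^\infty$, without Maxwell's equations, by Esposito, Guo and
Marra \cite{EGM}, Kim \cite{Kim}, and Wang and Wang \cite{WW}. Both
\cite{EGM} and \cite{Kim} point out that higher-order Sobolev estimates
break down for large potentials. Theorems \ref{thm.st} and \ref{thm.in}
locate this breakdown for \eqref{VMB}.

There are four points in the proof. The first is the macroscopic
dissipation. We use interactive functionals of the kind built in
\cite{Duan,DS}, which go back to Kawashima \cite{Ka}, and we treat one
cubic term as in \cite{DY,Duan}. If one works with $E-\na a$ in place of
$E$, the estimates have a triangular structure, and $\na\phi$ need not be
small.

The second point is the estimate of order $m\geq1$. The flow of $\FT$
amplifies $m$-th derivatives at a rate of at most
$m\sup|\na^2\phi|^{1/2}$, and $\rho\nu$ damps them. Two other terms are of
the same order and are not small. One comes from the compact part of
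$\FL$. The other is a commutator of the form
$\int\na\si\,\na^{m-1}E\,\na^mb\,dx$. Both contain velocity averages, so
one would like to use the averaging method of \cite{GLPS,DL1}. However,
$\CD_m$ controls only $m-1$ derivatives of $E$, and with the loss of a
full derivative that method gives no gain. We therefore first improve the
estimate of $E$, by testing the kinetic equation near the resonant
velocities $\tau+\xi\cdot k=0$. Such velocities exist even for light
waves, because the model is non-relativistic. The gain is consistent with
the high-frequency eigenvalues, of real part $\sim-|k|^{-1}$, found in
\cite{LYZ} for the linear uniform problem. Those eigenvalues suggest that
our exponent $1/4$ is not optimal.

The third point is the decay. We regard the inhomogeneity as a source in
the uniform system and use Schonbek's Fourier splitting \cite{Sch}. The
source is large, but its effect on the slow magnetic mode carries an extra
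factor $|k|$. We prove this with a corrected form of the classical
generalized vorticity $B+\na\times b$; compare \cite{GM}.

Finally, the instability is obtained by concentrating the data at a
stagnation point of $\FT$. This idea is borrowed from the theory of
short-wave instabilities of ideal fluids \cite{FV,LH}.

\subsection{Notations}

The letters $C$ and $\la$ stand for positive constants. They may depend on
$N$, $\nb$ and $\bar B$, but not on time or on the solution. We write
$X\sim X'$ if $\la X\leq X'\leq CX$. The norm and inner product of $L^2_x$
or $L^2_{x,\xi}$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Further,
$(\cdot,\cdot)_s$ is the inner product of $\|\cdot\|_s$, and
$\|g\|_\nu=\|\nu^{1/2}g\|$.

In the velocity variable, $|g|_2=\|g\|_{L^2_\xi}$ and
$|g|_\nu=|\nu^{1/2}g|_2$. Let $Y$ be the Hilbert space with
$|\psi|_Y^2=|\lag\xi\rag\psi|_2^2+|\lag\xi\rag\na_\xi\psi|_2^2$. The norm
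of its dual is $|\cdot|_*$, and $\|\cdot\|_{m,*}$ is the norm of
$H^m_x(Y^*)$.

We put $\pa^\al_\be=\pa_x^\al\pa_\xi^\be$. The unitary Fourier transform
in $x$ is $\hat g(k)$, with $\widehat{\na g}=ik\hat g$. Finally, $\chi$ is
the Fourier multiplier $\mathbf 1_{|k|\leq1}$, and
\[
\chi^\perp=1-\chi,\qquad \Pi=\chi\FP,\qquad
z=u-\Pi u=w+\chi^\perp\FP u .
\]

Section \ref{sec.2} collects the preliminary facts. Section \ref{sec.3}
contains the estimates for the linear system with a source; none of them
uses \eqref{H}. The main results are proved in Section \ref{sec.4}.

\section{Stationary state and moment equations}\label{sec.2}

\subsection{Stationary state}

\begin{lemma}\label{lem.phi}
Under \eqref{nb}, equation \eqref{phi} has a unique bounded solution. It
is smooth, $n_-\leq\rho\leq n_+$, and
$|\pa^\al\phi|\leq C_\al\lag x\rag^{-1}$ for $|\al|\geq1$. Moreover,
\[
|\na^2\phi|\leq n_-^{-1}\sup|\na^2\nb|+n_-^{-2}\sup|\na\nb|^2 .
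\]
If $\nb-1\in L^{6/5}$, then $\rho-1$ and $\na\phi$ belong to $L^{6/5}$.
\end{lemma}

\begin{proof}
The constants $\log n_-$ and $\log n_+$ are a subsolution and a
supersolution, so monotone iteration gives a solution between them. By
interior elliptic estimates, all its derivatives are bounded.

Suppose that $v,p,g$ are bounded, $p\geq p_0>0$, and $(p-\De)v=g$. The
maximum principle gives
\begin{equation}\label{max}
|v|\leq(p_0-\De)^{-1}|g|,\qquad |v|\leq\sup|g/p| .
\end{equation}
Applied to the difference of two solutions, this proves uniqueness. The
kernel of $(p_0-\De)^{-1}$ is integrable and decays exponentially, so it
preserves both $L^{6/5}$ and bounds by $C\lag x\rag^{-1}$. Now
$(\rho-\De)\pa^\al\phi-\pa^\al\nb$ is $\rho$ times a sum of products of
derivatives of $\phi$ of orders between $1$ and $|\al|-1$. The decay of
$\pa^\al\phi$ follows by induction.

For a unit vector $e$,
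\[
(\rho-\De)\pa_e\phi=\pa_e\nb,\qquad
(\rho-\De)\pa_e^2\phi=\pa_e^2\nb-\rho(\pa_e\phi)^2 ,
\]
and the second bound in \eqref{max} gives the Hessian estimate. Lastly,
$(p-\De)\phi=\nb-1$ with $p=\int_0^1e^{s\phi}ds$. If $\nb-1\in L^{6/5}$,
then $\phi$ and $\De\phi$ lie in $L^{6/5}$, and hence so do $\rho-1$ and
$\na\phi$.
\end{proof}

In the next lemma the functions belong to $L^2_x$ and may take values in
Hilbert spaces. Products are then given by bounded bilinear maps.

\begin{lemma}\label{lem.cal}
Let $s,\theta\in\R$, and let $j,m,s_1,s_2\geq0$ be integers with
$s_1+s_2\geq2$. Let $\psi$ be a derivative of order at least one of $\phi$
or of $\rho^\theta$. Then
\begin{gather}
\|\chi g\|_{W^{j,\infty}}+\|\na\chi g\|_j+\|\chi^\perp g\|_s+\|\psi g\|_s
\leq C\|\na g\|_{s-1},\label{cal.1}\\
\|\rho^\theta g\|_s\sim\|g\|_s,\qquad
\|\na(\rho^\theta g)\|_s\sim\|\na g\|_s,\label{cal.2}\\
\big\||g_1||g_2|\big\|\leq C\|g_1\|_{s_1}\|g_2\|_{s_2},\label{cal.3}\\
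\|g_1g_2\|_m\leq C\|g_1\|_{\max\{m,2\}}\|\na g_2\|_{m-1}.\label{cal.4}
\end{gather}
\end{lemma}

\begin{proof}
The first three bounds in \eqref{cal.1} are read off in Fourier variables,
since $|k|^{-1}$ is square integrable on the unit ball. A smooth function
that is bounded with all its derivatives is a multiplier on every $H^s_x$.
This bounds $\psi\chi^\perp g$. For an integer $j\geq s$, Hardy's
inequality gives
\[
\|\psi\chi g\|_j\leq C\sum_{|\al|\leq j}\big\||x|^{-1}\pa^\al\chi g\big\|
\leq C\|\na\chi g\| .
\]
So \eqref{cal.1} holds, and \eqref{cal.2} follows by the product rule for
$\rho^{\pm\theta}$. Estimate \eqref{cal.3} comes from
$H^2_x\subset L^\infty$ and $H^1_x\subset L^4$. For \eqref{cal.4}, use
\eqref{cal.1} on $\chi g_2$, and Leibniz' rule with \eqref{cal.3} on
$\chi^\perp g_2$.
\end{proof}

In particular, since $w=\{\FI-\FP\}z$,
\begin{equation}\label{zD}
\|\na u\|_{m-1}^2+\|z\|_{H^m_\nu}^2\leq C\CD_m,\qquad
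\|w\|_{H^m_\nu}\leq C\|z\|_{H^m_\nu}.
\end{equation}

\subsection{Moment equations}

We use the following known facts on hard spheres; see \cite{CIP} and
\cite[Section 2]{GuoVPB}. One has $\FL=-\nu+K$, where $K$ is compact and
self-adjoint on $L^2_\xi$, $\nu\sim\lag\xi\rag$, and the derivatives of
$\nu$ of positive order are bounded. Also $\FP\Ga(g,g)=0$. For
$\eta>0$ and any $\be$,
\begin{gather}
-\lag\FL g,g\rag\geq\la|\{\FI-\FP\}g|_\nu^2,\label{coer}\\
|\pa_\be Kg|_2\leq\eta|\na_\xi^{|\be|}g|_2+C_\eta|g|_2,\label{K}\\
|\nu^{-1/2}\pa_\be\Ga(g_1,g_2)|_2\leq C\!\!\sum_{\be_1+\be_2\leq\be}\!\!
\big(|\pa_{\be_1}g_1|_\nu|\pa_{\be_2}g_2|_2
+|\pa_{\be_1}g_1|_2|\pa_{\be_2}g_2|_\nu\big).\label{Ga}
\end{gather}
The last bound holds for the gain and loss parts separately.

The term \eqref{G} satisfies $\lag G,\FM^{1/2}\rag=0$. From here to the
end of Subsection \ref{sec.gain}, $G$ is any element of
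$L^2_t(H^N_x(Y^*))$ with this property, and $U$ is a solution of
\eqref{eq}. Since $\FT(\si\FM^{1/2})=0$,
\[
\frac{\FT\FP u}{\si\FM^{1/2}}
=\na\phi\cdot b+\xi\cdot(\na a+2c\na\phi-b\times\bar B)
+\sum_{i,j}\xi_i\xi_j\pa_ib_j+(|\xi|^2-3)\xi\cdot\na c .
\]
Consider the polynomials
\[
p_1=\xi,\quad p_2=\tfrac16(|\xi|^2-3),\quad
p_3=\xi\otimes\xi-\tfrac13|\xi|^2I,\quad p_4=\tfrac1{10}(|\xi|^2-5)\xi,
\]
and set
\begin{gather*}
\Theta=\si^{-1}\lag w,p_3\FM^{1/2}\rag,\qquad
\Lambda=\si^{-1}\lag w,p_4\FM^{1/2}\rag,\\
R_j=\si^{-1}\lag-\FT w+\rho\FL w+G,\,p_j\FM^{1/2}\rag .
\end{gather*}
Testing the kinetic equation with $\FM^{1/2}$ and $p_j\FM^{1/2}$ gives
\begin{equation}\label{mom}
\left\{\begin{aligned}
&\pa_ta+\na\cdot b+\na\phi\cdot b=0,\\
&\pa_tb+\na(a+2c)+2c\na\phi-b\times\bar B-E=R_1,\\
&\pa_tc+\tfrac13\na\cdot b=R_2,\\
&\pa_t\Theta+Sb=R_3,\qquad \pa_t\Lambda+\na c=R_4,
\end{aligned}\right.
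\end{equation}
where $Sb=\na b+(\na b)^T-\frac23(\na\cdot b)I$. Maxwell's equations read
\begin{equation}\label{Max}
\pa_tE-\na\times B=-\rho b,\quad\pa_tB+\na\times E=0,\quad
\na\cdot E=\rho a,\quad\na\cdot B=0 .
\end{equation}
After integration by parts in $\xi$, we have for $0\leq m\leq N$
\begin{equation}\label{r}
\|[\Theta,\Lambda]\|_m+\sum_j\|R_j\|_{m-1}\leq Cr_m,\qquad
r_m:=\|w\|_m+\|G\|_{m,*}.
\end{equation}

\section{Linear non-homogeneous system}\label{sec.3}

\subsection{Interactive functional and macroscopic dissipation}

\begin{lemma}\label{lem.mac}
For $0\leq m\leq N$ there is a quadratic functional $I_m$ with
$|I_m|\leq C\CE_m$ and
\[
\frac d{dt}I_m+\la\CM_m\leq Cr_m^2 .
\]
\end{lemma}

\begin{proof}
Put $Z=E-\na a$. By Gauss' law, $\na\cdot Z=(\rho-\De)a$. The operator
$\rho-\De$ is an isomorphism from $H^m_x$ onto $H^{m-2}_x$. This follows
from the Lax-Milgram lemma for $m=1$, from elliptic regularity for
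$m\geq2$, and by duality for $m=0$. Hence $\|a\|_m\leq C\|\na Z\|_{m-2}$.
Setting
\[
X_1=\|\na[b,c]\|_{m-1},\qquad X_2=\|\na Z\|_{m-2},\qquad
X_3=\|\na^2B\|_{m-3},
\]
we obtain $X^2:=X_1^2+X_2^2+X_3^2\sim\CM_m$. From \eqref{mom}, \eqref{r}
and \eqref{cal.1},
\begin{equation}\label{bt}
\|\na(\pa_tb-Z)\|_{m-2}+\|\na\pa_tc\|_{m-2}\leq C(X_1+r_m).
\end{equation}

Let $I^1=(\Theta,Sb)_{m-1}+(\Lambda,\na c)_{m-1}$. We have
$|\widehat{Sb}|^2=2|k|^2|\hat b|^2+\frac23|k\cdot\hat b|^2$. The last line
of \eqref{mom} and \eqref{bt} therefore give
\begin{equation}\label{I1}
\frac d{dt}I^1+X_1^2\leq Cr_m\big(X_1+\|\na\pa_t[b,c]\|_{m-2}\big)
\leq Cr_m(X+r_m).
\end{equation}

Let $I^2=-(\na b,\na Z)_{m-2}$. Since
$\pa_tZ=\na\times B-\rho b+\na(\na\cdot b+\na\phi\cdot b)$,
Lemma \ref{lem.cal} gives $\|\na\pa_tZ\|_{m-3}\leq CX$. By \eqref{bt},
\begin{equation}\label{I2}
\frac d{dt}I^2+X_2^2\leq C(X_1+r_m)X_2+X_1\|\na\pa_tZ\|_{m-3}
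\leq C(X_1+r_m)X .
\end{equation}

For real $s\leq N+1$, equations \eqref{Max} imply
\begin{multline}\label{Bid}
-\frac d{dt}\big(\na E,\na(\na\times B)\big)_{s-3}+\|\na^2B\|_{s-3}^2\\
=\big(\na(\rho b),\na(\na\times B)\big)_{s-3}
+\|\na(\na\times E)\|_{s-3}^2 .
\end{multline}
Thus $I^3=-(\na E,\na(\na\times B))_{m-3}$ satisfies
\begin{equation}\label{I3}
\frac d{dt}I^3+X_3^2\leq C(X_1+X_2)X .
\end{equation}

Take $I_m=A^3I^1+AI^2+I^3$ with $A\geq1$. By \eqref{I1}, \eqref{I2},
\eqref{I3} and Young's inequality,
\[
\frac d{dt}I_m+A^3X_1^2+AX_2^2+X_3^2
\leq\tfrac12X^2+CA^2X_1^2+CX_2^2+C_Ar_m^2 ,
\]
with $C$ independent of $A$. It remains to fix $A$ large. The bound
$|I_m|\leq C\CE_m$ follows from the definitions.
\end{proof}

\subsection{Gain of regularity for the field and for velocity averages}
\label{sec.gain}

Fix $t_1\leq t_2$ and put
\begin{equation}\label{Y}
\CY_m=\CE_m(t_1)+\CE_m(t_2)
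+\int_{t_1}^{t_2}\big(\CD_m+\|G\|_{m,*}^2\big)\,dt .
\end{equation}
The constants below do not depend on $t_1$ or $t_2$.

\begin{lemma}\label{lem.gain}
Let $1\leq m\leq N$. Then
\begin{equation}\label{gain.1}
\int_{t_1}^{t_2}\big(\|\na E\|_{m-\frac74}^2
+\|\na^2B\|_{m-\frac{11}4}^2\big)\,dt\leq C\CY_m .
\end{equation}
For every compact operator $\CK$ on $L^2_\xi$ and every $\eta>0$,
\begin{equation}\label{gain.2}
\int_{t_1}^{t_2}\|\CK z\|_m^2\,dt
\leq\eta\CY_m+C_{\eta,\CK}\int_{t_1}^{t_2}\CD_0\,dt .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to constant coefficients.}
Put $\SE=\si E$ and $\SB=\si\chi^\perp B$. Then
\begin{gather*}
\pa_tu+\xi\cdot\na u=\SE\cdot\xi\FM^{1/2}+G_1,\\
\pa_t\SE-\na\times\SB=j_1,\qquad\pa_t\SB+\na\times\SE=j_2,\qquad
\na\cdot\SE=j_3,
\end{gather*}
where
\begin{align*}
G_1&=-(\na\phi+\xi\times\bar B)\cdot\na_\xi u+\rho\FL w+G,\\
j_1&=\si\chi\na\times B-\na\si\times\chi^\perp B-\si\rho b,\\
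j_2&=\si\chi\na\times E+\na\si\times E,\qquad
j_3=\si\rho a+\na\si\cdot E .
\end{align*}
The operators $\na_\xi$, $(\xi\times\bar B)\cdot\na_\xi$ and $\FL$ map
$L^2_\xi$ into $Y^*$. With $j=[j_1,j_2,j_3]$, estimates \eqref{cal.1},
\eqref{cal.2} and \eqref{zD} yield
\[
\|\chi^\perp u\|_m+\|\chi^\perp G_1\|_{m,*}+\|\chi^\perp j\|_{m-1}
\leq C\CD_m^{1/2}+C\|G\|_{m,*}.
\]
For example,
$\|\chi^\perp(\si\chi\na\times B)\|_{m-1}\leq C\|\chi\na^2B\|$ and
$\|\na\si\times E\|_{m-1}\leq C\|\na E\|_{m-2}$.

For $|k|>1$ define $W(k)\geq0$ by
\[
W^2=\sum_{t=t_1,t_2}\big(|\hat u|_2^2+|[\hat\SE,\hat\SB]|^2\big)
+\int_{t_1}^{t_2}\big(|\hat u|_2^2+|\hat G_1|_*^2
+|k|^{-2}|\hat j|^2\big)\,dt .
\]
We have shown that
\begin{equation}\label{W}
\int_{|k|>1}|k|^{2m}W(k)^2\,dk\leq C\CY_m .
\end{equation}
Fix $|k|>1$ and write
$\tilde g(\tau)=\int_{t_1}^{t_2}e^{-i\tau t}\hat g(t,k)\,dt$. Then
\begin{equation}\label{st}
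i(\tau+\xi\cdot k)\tilde u=\tilde\SE\cdot\xi\FM^{1/2}+\tilde G_1+g_\pa,
\qquad|g_\pa(\tau)|_2\leq2W,
\end{equation}
where $g_\pa=e^{-i\tau t_1}\hat u(t_1)-e^{-i\tau t_2}\hat u(t_2)$. By
Plancherel's theorem, the $L^2_\tau$ norms of $|\tilde u|_2$,
$|\tilde G_1|_*$ and $|k|^{-1}|\tilde j|$ are at most $CW$.

Choose $\zeta\in C_c^\infty(-2,2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on
$[-1,1]$. For $0<\theta\leq1$ put
\[
\zeta_\theta(\xi)=\zeta\Big(\frac{\tau+\xi\cdot k}{\theta|k|}\Big).
\]
This function is supported in a slab of width $4\theta$.

\smallskip
\emph{Step 2. The field.} We claim that
\begin{equation}\label{Eg}
\|\tilde\SE\|_{L^2_\tau}\leq C|k|^{3/4}W .
\end{equation}
The symbol of the Maxwell operator has norm $|k|$. So for $|\tau|\geq2|k|$
we have $|\tilde\SE|\leq C|\tau|^{-1}(|\tilde j|+W)$, and this region
contributes at most $CW$. The component of $\tilde\SE$ along $k$ has
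modulus $|\tilde j_3|/|k|$, and it also contributes at most $CW$.

Now let $|\tau|\leq2|k|$, and let $v$ be a real unit vector orthogonal to
$k$. Test \eqref{st} with $\Psi=\zeta_\theta\,(v\cdot\xi)\FM^{1/2}$. As
$\zeta_\theta$ depends on $\xi$ only through $\xi\cdot k$,
\[
\lag\tilde\SE\cdot\xi\FM^{1/2},\Psi\rag
=(v\cdot\tilde\SE)\int_\R\zeta\Big(\frac{y+\tau/|k|}{\theta}\Big)
\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,dy .
\]
The integral is at least $\la\theta$, because $|\tau|/|k|\leq2$. Moreover
$|\Psi|_2\leq C\theta^{1/2}$, $|\Psi|_Y\leq C\theta^{-1/2}$, and
$|\tau+\xi\cdot k|\leq2\theta|k|$ on the support of $\Psi$. Hence
\[
|v\cdot\tilde\SE|\leq C\big(\theta^{1/2}|k|\,|\tilde u|_2
+\theta^{-3/2}|\tilde G_1|_*+\theta^{-1/2}W\big).
\]
Choose $\theta=|k|^{-1/2}$ and take the $L^2$ norm over $|\tau|\leq2|k|$.
Each of the three terms gives at most $C|k|^{3/4}W$. This proves
\eqref{Eg}.

By \eqref{W} and \eqref{Eg},
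$\int_{t_1}^{t_2}\|\chi^\perp\SE\|_{m-3/4}^2\,dt\leq C\CY_m$. By
\eqref{cal.2},
\[
\|\na E\|_{m-\frac74}\leq C\|\na\SE\|_{m-\frac74}
\leq C\|\chi^\perp\SE\|_{m-\frac34}+C\CD_0^{1/2}.
\]
This is the bound on $E$ in \eqref{gain.1}. The bound on $B$ follows by
integrating \eqref{Bid} with $s=m+\frac14$ and using Young's inequality.

\smallskip
\emph{Step 3. Velocity averages.} Let $\psi(\xi)$ be a real Schwartz
function. For any $\tau\in\R$, write
\[
\psi=\zeta_\theta\psi+(\tau+\xi\cdot k)\Psi,\qquad
\Psi=\frac{(1-\zeta_\theta)\psi}{\tau+\xi\cdot k}.
\]
On the support of $\Psi$ we have $|\tau+\xi\cdot k|\geq\theta|k|$.
Therefore, with constants depending on $\psi$,
\[
|\zeta_\theta\psi|_2\leq C\theta^{1/2},\quad
|\Psi|_2\leq\frac C{\theta|k|},\quad
|\Psi|_Y\leq\frac C{\theta^2|k|},\quad
\int_\R|\Psi|_2^2\,d\tau\leq\frac C{\theta|k|}.
\]
Testing \eqref{st} with $\Psi$ and using \eqref{Eg}, we get
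\[
\|\lag\tilde u,\psi\rag\|_{L^2_\tau}
\leq C\big(\theta^{1/2}+\theta^{-1}|k|^{-1/4}+\theta^{-2}|k|^{-1}
+(\theta|k|)^{-1/2}\big)W .
\]
For $\theta=|k|^{-1/6}$ the right side is at most $C|k|^{-1/12}W$. Since
$\chi^\perp z=\chi^\perp u$, it follows that
\[
\int_{t_1}^{t_2}\|\chi^\perp\lag z,\psi\rag\|_{m+\frac1{12}}^2\,dt
\leq C_\psi\CY_m .
\]
Interpolate this with $\|z\|^2\leq C\CD_0$. We obtain \eqref{gain.2} for
every finite sum of operators $g\mapsto\lag g,\psi\rag\psi'$, with $\psi$
Schwartz and $\psi'\in L^2_\xi$. Such sums are dense in norm among the
compact operators, and $\|z\|_m^2\leq C\CD_m$. So \eqref{gain.2} holds in
general.
\end{proof}

\subsection{Time-frequency functional at low frequencies}

In this subsection $\phi=0$, and $k$ is fixed with $0<|k|\leq1$. We
consider
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\pa_t\hat u+i\xi\cdot k\,\hat u+(\xi\times\bar B)\cdot\na_\xi\hat u
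-\hat E\cdot\xi\FM^{1/2}=\FL\hat u+\hat H,\\
&\pa_t\hat E-ik\times\hat B=-\hat b,\qquad\pa_t\hat B+ik\times\hat E=0,\\
&ik\cdot\hat E=\hat a,\qquad k\cdot\hat B=0,
\end{aligned}\right.
\end{equation}
with $\hat a,\hat b,\hat c,\hat w$ as in \eqref{abc} for $\si=1$. Define
\begin{gather*}
|\hat V|^2=|\hat u|_2^2+|\hat E|^2,\qquad
|\hat U|^2=|\hat V|^2+|\hat B|^2,\\
\fd^2=|\hat w|_2^2+|k|^2|\hat V|^2+|k|^4|\hat B|^2,\qquad
\Om=\hat B+ik\times(\hat b+\hat E\times\bar B).
\end{gather*}
Observe that
\begin{equation}\label{OmB}
|\Om-\hat B|\leq C|k||\hat V|\leq C\fd .
\end{equation}

\begin{lemma}\label{lem.low}
Assume $\lag\hat H,\FM^{1/2}\rag=0$ and
$|\nu^{-1/2}\hat H(t)|_2\leq\fh(t)$. Put
\[
\fa(t)=|\hat U(0)|+\Big(\int_0^t\fh^2\,ds\Big)^{1/2},\qquad
\fb(t)=\int_0^t\fh\,ds .
\]
Then, with $C$ independent of $k$,
\begin{gather}
\big|\pa_t|\Om|\big|\leq C|k|^2\fd+C|k|\fh,\label{low.1}\\
|\hat U|\leq C(\fa+\fb),\qquad
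|\hat B|\leq C\fa+Ce^{C|k|^4t}|k|\,\fb .\label{low.2}
\end{gather}
\end{lemma}

\begin{proof}
The operator $(\xi\times\bar B)\cdot\na_\xi$ generates rotations, so it
commutes with $\FP$. The momentum equation is therefore
\[
\pa_t\hat b+ik(\hat a+2\hat c)+i\hat\Theta k-\hat b\times\bar B-\hat E
=\lag\hat H,\xi\FM^{1/2}\rag .
\]
Combining it with Maxwell's equations, we find
\[
\pa_t\Om+(k\cdot\bar B)\,k\times\hat B
=k\times(\hat\Theta k)+ik\times\lag\hat H,\xi\FM^{1/2}\rag .
\]
The map $\Om\mapsto k\times\Om$ is skew-Hermitian, so \eqref{low.1}
follows from \eqref{OmB}.

By \eqref{coer}, the energy identity for \eqref{lin} gives
\begin{equation}\label{en.k}
\pa_t|\hat U|^2+\la|\hat w|_\nu^2\leq2|\lag\hat H,\overline{\hat u}\rag| .
\end{equation}
In particular, the homogeneous system defines a contraction semigroup
$\mathbb A(t)$. Split $\hat U=\hat U^I+\hat U^{II}$, where
\[
\hat U^{II}(t)=\int_0^t\mathbb A(t-s)[\FP\hat H(s),0,0]\,ds .
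\]
The triple $[\FP\hat H,0,0]$ satisfies the constraints in \eqref{lin}, and
$|\FP\hat H|_2\leq C\fh$. Hence $|\hat U^{II}|\leq C\fb$. The part
$\hat U^I$ has the source $\{\FI-\FP\}\hat H$, so \eqref{en.k} gives
$|\hat U^I|\leq C\fa$. To finish the proof of \eqref{low.2}, it suffices
to show that
\begin{equation}\label{VB}
|\hat B(t)|\leq Ce^{C|k|^4t}|k||\hat U(0)|
\quad\text{if }\hat H=0\text{ and }\hat B(0)=0 .
\end{equation}
For any fixed $k_0>0$, the case $|k|\geq k_0$ is covered by contractivity.

When $\phi=0$ and $G=0$, every operator in the proof of
Lemma \ref{lem.mac} is a Fourier multiplier. That proof can thus be read
at the single frequency $k$, taking real parts of the inner products. It
gives a quadratic form $I$ with
\begin{gather*}
\pa_tI+\la\big(|k|^2|[\hat a,\hat b,\hat c,\hat E]|^2
+|k|^4|\hat B|^2\big)\leq C|\hat w|_2^2,\\
|I|\leq C|k||\hat V|^2+C|k|^3|\hat V||\hat B| .
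\end{gather*}
For small $\kappa>0$ we obtain
$\pa_t(|\hat U|^2+\kappa I)+\la\fd^2\leq0$. Now let
\[
\CF=|\hat U|^2+\kappa I-(1-A|k|^2)|\Om|^2 .
\]
By \eqref{OmB},
\[
\big|\CF-|\hat V|^2-A|k|^2|\Om|^2\big|
\leq C|k||\hat V|\big(|\Om|+|\hat V|\big),
\]
with $C$ independent of $A$. Fix $A$ large and then $k_0$ small. For
$|k|\leq k_0$ we get
\[
\CF\sim|\hat V|^2+|k|^2|\Om|^2,\qquad |k|^2\CF\leq C\fd^2 .
\]
By \eqref{low.1}, $\pa_t\CF+\la\fd^2\leq C|k|^2\fd|\Om|$. After reducing
$\la$, this gives $\pa_t\CF+\la\fd^2\leq C|k|^4|\Om|^2$.

If $\CF$ vanishes at some time, the solution is zero from then on. While
$\CF>0$, we divide by $\sqrt\CF$ and find
\[
\pa_t\sqrt\CF+\la|k|\fd\leq C|k|^3|\Om| .
\]
Together with \eqref{low.1}, this shows that for a large constant $A'$,
\[
\pa_t\big(|\Om|+A'|k|\sqrt\CF\big)\leq C|k|^4|\Om| .
\]
The quantity in parentheses controls $|\hat B|$, by \eqref{OmB}. At $t=0$
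it is at most $C|k||\hat U(0)|$, because $\hat B(0)=0$. Gronwall's
inequality gives \eqref{VB}.
\end{proof}

\section{Nonlinear system}\label{sec.4}

From now on $G$ is given by \eqref{G}, and $N\geq3$.

\subsection{Nonlinear terms and local solutions}

\begin{lemma}\label{lem.nl}
Let $\CE_N\leq\de^2$ and $|\al|+|\be|\leq m\leq N$. Then
\begin{gather}
\big\|\nu^{-1/2}\{\pa^\al_\be\FF g
+(E+\xi\times B)\cdot\na_\xi\pa^\al_\be g\}\big\|
\leq C\de\|g\|_{H^m_\nu},\label{nl.1}\\
\|\nu^{-1/2}\pa^\al_\be(\si\Ga(u,u))\|+\|\FF\Pi u\|_{H^m}+\|G\|_{m,*}
\leq C\de\CD_m^{1/2}.\label{nl.2}
\end{gather}
\end{lemma}

\begin{proof}
The expression in braces is bounded pointwise by a sum of terms
$C\nu|\na^j[E,B]||\na_{x,\xi}^lg|$, with $j,l\leq m$ and $j+l\leq m+1$.
Apply \eqref{cal.3} with $s_1=N-j$ and $s_2=m-l$. This is allowed because
$s_1+s_2\geq N-1\geq2$, and it proves \eqref{nl.1}.

By \eqref{cal.1} and \eqref{zD}, every derivative of $\Pi u$, with any
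polynomial weight in $\xi$, is bounded in $L^\infty_x(L^2_\xi)$ by
$C\CD_0^{1/2}$. This gives the bound on $\FF\Pi u$.

By \eqref{Ga}, the first term of \eqref{nl.2} is controlled by the $L^2_x$
norms of $|\na_{x,\xi}^ju|_2|\na_{x,\xi}^lu|_\nu$ with $j+l\leq m$. In the
second factor write $u=\Pi u+z$. Use the $L^\infty_x$ bound for $\Pi u$,
and use \eqref{cal.3} and \eqref{zD} for $z$.

Finally, $\FF u$ is a bounded bilinear map of $([E,B],u)$ from
$\R^6\times L^2_\xi$ into $Y^*$. Hence \eqref{cal.4} gives
$\|\FF u\|_{m,*}\leq C\de\|\na u\|_{m-1}$. As
$|g|_*\leq C|\nu^{-1/2}g|_2$, the bound on $G$ follows.
\end{proof}

The energy identities used below are valid in our class of solutions. To
see this, let $g$ be a derivative of $u$ or $z$ of order at most $N$. It
solves a transport equation along the field $(\xi,\FE+\xi\times\FB)$,
which is divergence free, locally Lipschitz and $O(\lag\xi\rag)$. We have
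$\nu^{1/2}g\in L^2_{t,x,\xi}$, and by Lemma \ref{lem.nl} the right side of
the equation lies in $\nu^{1/2}L^2_{t,x,\xi}$. Friedrichs' commutator
lemma (see \cite{DL2}) and a cutoff at infinity then give the $L^2$
identity for $g$, in which the transport term drops out.

\begin{lemma}\label{lem.loc}
There are $\de_1,T_1>0$ such that admissible data with
$\CE_N(0)\leq\de_1^2$ generate a unique solution on $[0,T_1]$, and
$f\geq0$ there. Condition \eqref{H} is not needed.
\end{lemma}

\begin{proof}
We use the iteration of \cite{GuoVMB}, starting from the equilibrium:
\[
\{\pa_t+\xi\cdot\na+(\FE^n+\xi\times\FB^n)\cdot\na_\xi\}f^{n+1}
+Q_-(f^{n+1},f^n)=Q_+(f^n,f^n).
\]
The fields $\FE^{n+1},\FB^{n+1}$ solve the two evolution equations of
Maxwell's system with the current of $f^n$. The kinetic equation is solved
along characteristics, which shows that $f^{n+1}\geq0$.

Let $x_n=\CE_N(U^n)$ and $y_n=\|u^n\|_{H^N_\nu}^2$, where in both norms
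the terms of order $j$ are given the weight $\kappa^j$. For small
$\kappa>0$ the commutators with $\rho\nu$, which are of lower order, are
absorbed by the dissipation. The commutators with $\FT$, the operator
$\rho K$, and the coupling terms are bounded on $\CH^N$. By \eqref{nl.1},
\eqref{Ga} and \eqref{cal.3},
\[
\dot x_{n+1}+\la y_{n+1}\leq C(x_n+x_{n+1})
+C(x_n+x_{n+1})^{1/2}(y_n+y_{n+1}).
\]
For small $T_1$ and $\de_1$, induction gives
$\sup_{[0,T_1]}x_n+\int_0^{T_1}y_n\,dt\leq C\CE_N(0)$.

Put $\bar x_n=\CE_0(U^n-U^{n-1})$ and $\bar y_n=\|u^n-u^{n-1}\|_\nu^2$. We
have $\sup_x(|u^n|_\nu^2+|\na_\xi u^n|_\nu^2)\leq Cy_n$, since $N\geq3$.
The $L^2$ estimate for the difference therefore reads
\[
\frac d{dt}\bar x_{n+1}+\la\bar y_{n+1}
\leq C(1+y_{n-1}+y_n)(\bar x_n+\bar x_{n+1})
+C\de_1(\bar y_n+\bar y_{n+1}).
\]
After reducing $T_1$ and $\de_1$, the quantity
$\sup\bar x_n+\int\bar y_n\,dt$ decreases geometrically.

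The limit solves the evolution equations and inherits the uniform bounds
and $f\geq0$. The constraints propagate by conservation of charge. Weak
continuity in $\CH^N$ and the energy identities give strong continuity.
The same difference estimate shows that two solutions with the same data
agree while both are small. By continuity they agree on $[0,T_1]$.
\end{proof}

\subsection{A priori estimates and global existence}

In the next two lemmas $U$ is a solution on $[0,T]$ with
$\sup_{[0,T]}\CE_N\leq\de^2$, and $0\leq t_1\leq t_2\leq T$. By
\eqref{nl.2},
\begin{equation}\label{rm}
r_m^2\leq C\|w\|_m^2+C\de^2\CD_m .
\end{equation}

\begin{lemma}\label{lem.zero}
If $\de$ is small, then \eqref{st.1} holds for $m=0$. Condition \eqref{H}
is not needed.
\end{lemma}

\begin{proof}
The linear coupling terms cancel in the $L^2$ identity, so
\[
\frac12\frac d{dt}\CE_0+\la\|w\|_\nu^2
\leq(\si\Ga(u,u),w)+\tfrac12(\xi\cdot E\,u,u).
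\]
Insert $u=\FP u+w$ in the last term. By \eqref{nl.2} and \eqref{cal.4},
every term on the right with a factor $w$ is at most $C\de\CD_0$. What
remains is
\[
\tfrac12(\xi\cdot E\,\FP u,\FP u)=\int\rho\,(a+2c)\,b\cdot E\,dx .
\]
The part with $a$ is at most $C\|a\|\|b\cdot E\|\leq C\de\CD_0$. In the
part with $c$, substitute $E$ from the second line of \eqref{mom}. As
$b\cdot(b\times\bar B)=0$,
\begin{align*}
2\int\rho c\,b\cdot E\,dx
={}&\frac d{dt}\int\rho c|b|^2dx-\int\rho|b|^2\pa_tc\,dx\\
&+2\int\rho c\,b\cdot\{\na(a+2c)+2c\na\phi-R_1\}\,dx .
\end{align*}
Both $\pa_tc$ and the expression in braces have $H^{-1}_x$ norm at most
$C\CD_0^{1/2}$. Apply \eqref{cal.4} with $m=0$ to the products $|b|^2$ and
$cb$ and to their gradients, always taking $g_2$ to be an undifferentiated
factor. This gives
\[
\big\||b|^2\big\|_1+\|cb\|_1\leq C\|[b,c]\|_3\|\na[b,c]\|_{-1}
\leq C\de\CD_0^{1/2}.
\]
Consequently
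\[
\frac d{dt}\Big(\frac12\CE_0-\int\rho c|b|^2dx\Big)+\la\|w\|_\nu^2
\leq C\de\CD_0 .
\]
Add a small multiple of the inequality of Lemma \ref{lem.mac} with $m=0$,
and use \eqref{rm}. For small $\de$, the resulting functional is
equivalent to $\CE_0$ and its derivative is at most $-\la\CD_0$.
\end{proof}

\begin{lemma}\label{lem.top}
Assume \eqref{H}. If $\de$ is small, the quantity \eqref{Y} satisfies
$\CY_m\leq C\CE_m(t_1)$ for $0\leq m\leq N$.
\end{lemma}

\begin{proof}
The case $m=0$ follows from Lemma \ref{lem.zero} and \eqref{nl.2}. We
argue by induction and let $1\leq m\leq N$. By \eqref{H} there is $\mu>0$
with
\begin{equation}\label{mu}
\sup|\na^2\phi|\leq\mu^2,\qquad N\mu<\nu_0\inf\rho .
\end{equation}
Let $D=(\na,\mu\na_\xi)$. Let $D^m$ and $\na^m$ denote the full tensors of
ordered derivatives of order $m$. Applying $\FI-\Pi$ to the kinetic
equation, and using $\FL u=\FL z$, we get
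\begin{equation}\label{z}
\pa_tz+\FT z+\rho\nu z=\rho Kz+\chi^\perp(\si E)\cdot\xi\FM^{1/2}
+(\Pi\FT-\FT\Pi)u+\{\FI-\Pi\}G .
\end{equation}
We apply $D^m$, take the inner product with $D^mz$, and estimate the terms
in turn.

\smallskip
\emph{Transport and damping.} We have $D\FT-\FT D=\mathbb G(x)D$, where
\[
\mathbb G=\begin{pmatrix}0&\mu^{-1}\na^2\phi\\ \mu I&\mathbb B\end{pmatrix}
\]
and $\mathbb B$ is a constant skew-symmetric matrix determined by
$\bar B$. The symmetric part of $\mathbb G$ has norm
$\frac12|\mu I+\mu^{-1}\na^2\phi|\leq\mu$. The part of order $m$ in
$D^m\FT z-\FT D^mz$ is the sum of the actions of $\mathbb G$ on the $m$
indices of $D^mz$. The other terms have lower order and bounded
coefficients. Also,
\[
|D^m(\rho\nu z)-\rho\nu D^mz|\leq C\nu\sum_{l<m}|D^lz| .
\]
By \eqref{mu}, $\rho\nu-m\mu\geq\la\nu$. Hence
\begin{equation}\label{t.1}
\big(D^m(\FT z+\rho\nu z),D^mz\big)
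\geq\la\|D^mz\|_\nu^2-C\CD_{m-1}^{1/2}\CD_m^{1/2}.
\end{equation}
This is the only place where \eqref{H} is used.

\smallskip
\emph{The operator $K$.} Use \eqref{K} for the components with at least
one velocity derivative. For any $\eta>0$ we obtain
\begin{equation}\label{t.2}
\|D^m(\rho Kz)\|\leq C\|Kz\|_m+\eta\CD_m^{1/2}+C_\eta\CD_{m-1}^{1/2}.
\end{equation}

\smallskip
\emph{The commutator with $\Pi$.} The projection $\Pi$ commutes with
$(\xi\times\bar B)\cdot\na_\xi$. Let
$\FT_0=\xi\cdot\na+\na\phi\cdot\na_\xi$ be the rest of $\FT$. By
\eqref{cal.1},
\begin{equation}\label{t.3}
\|\Pi\FT_0u\|_{H^m}+\|\FT_0\Pi u\|_{H^m}
\leq C\|\chi\na u\|+C\|u\na\phi\|\leq C\CD_0^{1/2}.
\end{equation}

\smallskip
\emph{The nonlinear term.} Write
$\{\FI-\Pi\}G=\FF z+\FF\Pi u+\si\Ga(u,u)-\Pi G$. We have
$\|\Pi G\|_{H^m}\leq C\|G\|_{0,*}$, and the term
$(E+\xi\times B)\cdot\na_\xi D^mz$ drops out. By Lemma \ref{lem.nl}, the
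total contribution is at most $C\de\CD_m$.

\smallskip
\emph{The coupling with the field.} Consider first a component
$\pa^\al_\be$ with $\be\neq0$, so that $|\al|\leq m-1$. After integration
by parts in $\xi$, it contributes at most
\[
C\|\chi^\perp(\si E)\|_{m-1}\|z\|_{m-1}\leq C\CD_m^{1/2}\CD_{m-1}^{1/2}.
\]
Put $J=\si b$, so that $\lag z,\xi\FM^{1/2}\rag=\chi^\perp J$. The
components with $\be=0$ contribute
\[
(\na^m(\si E),\na^mJ)-(\na^m\chi(\si E),\na^m\chi J).
\]
Since $m\geq1$, the second term is $O(\CD_0)$. On the other hand,
\eqref{Max} gives
\[
\frac12\frac d{dt}\|\na^m[E,B]\|^2=-(\na^mE,\na^m(\si J)).
\]
With $\mathcal Cg=\na^m(\si g)-\si\na^mg$, the two main terms add up to
\[
(\mathcal CE,\na^mJ)-(\na^mE,\mathcal CJ).
\]
By \eqref{cal.1},
\[
\|\mathcal CE\|+\|\na^mE\|_{-1}\leq C\|\na E\|_{m-2},\qquad
\|\na^mJ\|+\|\mathcal CJ\|_1\leq C\|\na J\|_{m-1}.
\]
So this sum is bounded by
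\begin{equation}\label{t.4}
C\|\na E\|_{m-2}\|\na J\|_{m-1}
\leq C\CD_m^{1/2}\big(\|\FP z\|_m+\CD_0^{1/2}\big).
\end{equation}

\smallskip
\emph{Conclusion.} Let $\CF_m=\|D^mz\|^2+\|\na^m[E,B]\|^2$. The estimates
above show that, for every $\eta>0$,
\[
\frac d{dt}\CF_m+\la\|D^mz\|_\nu^2\leq(\eta+C\de)\CD_m
+C_\eta\big(\CD_{m-1}+\|Kz\|_m^2+\|\FP z\|_m^2\big).
\]
Integrate in time. Apply \eqref{gain.2} to the compact operators $K$ and
$\FP$, with $\eta/C_\eta$ in place of $\eta$. This yields
\[
\CF_m(t_2)+\la\int_{t_1}^{t_2}\|D^mz\|_\nu^2\,dt
\leq C\CE_m(t_1)+(3\eta+C\de)\CY_m+C'_\eta\CY_{m-1}.
\]
Next, $\CE_m\leq C(\CF_m+\CE_{m-1})$, and \eqref{zD} gives
$\|w\|_{H^m_\nu}^2\leq C\|D^mz\|_\nu^2+C\CD_{m-1}$. By
Lemma \ref{lem.mac}, \eqref{rm} and \eqref{nl.2}, we deduce that
\[
\CY_m\leq C\Big(\CE_m(t_1)+\CF_m(t_2)
+\int_{t_1}^{t_2}\|D^mz\|_\nu^2\,dt+\CY_{m-1}\Big)+C\de^2\CY_m .
\]
Here $C$ does not depend on $\eta$, and $\CY_m$ is finite. Taking $\eta$
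and $\de$ small, we get $\CY_m\leq C\CE_m(t_1)+C\CY_{m-1}$. This closes
the induction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm.st}:}
Fix $\de\leq\de_1$ as in Lemma \ref{lem.top}. As long as
$\CE_N\leq\de^2$, that lemma gives $\CE_N(t)\leq C\eps_0^2$, which is at
most $\de^2/2$ for small $\eps_0$. By continuity and Lemma \ref{lem.loc},
the solution is global and unique, and $f\geq0$. Estimate \eqref{st.1} is
contained in Lemma \ref{lem.top}. Estimate \eqref{st.2} then follows from
\eqref{gain.1}.

Let $y=\|\na^2u\|^2+\|\na^2[E,B]\|^2$. Since $y\leq C\CD_3$, it is
integrable on $(0,\infty)$. The energy identity and Lemma \ref{lem.nl}
give $y'\leq C(1+\CD_3)$. Thus, for $0<s<t$,
\[
y(t)\leq\frac1s\int_{t-s}^ty\,dt'+Cs+C\int_{t-s}^t\CD_3\,dt' .
\]
Letting $t\to\infty$ and then $s\to0$, we find $y(t)\to0$. The uniform
convergence follows from
$\|g\|_{L^\infty_x}\leq C\|g\|^{1/4}\|\na^2g\|^{3/4}$. \qed

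\subsection{Time-decay estimates}\leavevmode

\medskip
\noindent{\bf Proof of Theorem \ref{thm.dec}:}
Put $u^\flat=\si u$ and $U^\flat=[u^\flat,E,B]$. For almost every $k$, the
Fourier transform of $U^\flat$ solves the uniform system \eqref{lin},
including its constraints, with
\[
H=-\na\phi\cdot(\na_\xi-\tfrac12\xi)u^\flat
+(\rho-1)(E\cdot\xi\FM^{1/2}+\FL u^\flat)+\si G .
\]
Each term is orthogonal to $\FM^{1/2}$. In this proof $\hat V$, $\fd$ and
$\Om$ are formed from $U^\flat$.

Let $p=|u|_\nu+|\na_\xi u|_\nu$. Then
\[
|\nu^{-1/2}H|_2\leq C(|\na\phi|+|\rho-1|)(p+|E|)+C(|[E,B]|+|u|_2)\,p .
\]
By Sobolev's inequality, $\|p\|_{L^6}+\|E\|_{L^6}\leq C\CD_2^{1/2}$. Also
$\|p\|\leq C(\CD_1^{1/2}+\CE_0^{1/2})$. Since
$\na\phi,\rho-1\in L^{6/5}$ and $N-1\geq2$, Lemma \ref{lem.low} applies
with
\begin{equation}\label{h}
\fh=C\big(\CD_{N-1}^{1/2}+\CE_{N-1}\big),
\end{equation}
uniformly in $k$. In that lemma we may replace $\fa$ by
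$\eps+(\int_0^t\fh^2ds)^{1/2}$, and we do so. Lemma \ref{lem.cal} also
gives
\begin{equation}\label{split}
\int_{|k|\leq1}\fd^2\,dk\leq C\CD_0,\qquad
\CE_{N-1}\leq C\CD_N+C\int_{|k|\leq1}\big(|\hat V|^2+|\hat B|^2\big)\,dk .
\end{equation}

\smallskip
\emph{Upper bound.} Let $r=R(1+t)^{-1/4}$, with $R\geq1$ to be chosen. We
have $|\hat V|^2\leq r^{-4}\fd^2$ for $|k|\geq r^2$, and
$|\hat B|^2\leq r^{-4}\fd^2$ for $|k|\geq r$. At the remaining frequencies
we use \eqref{low.2}, noting that $|k|^4t\leq R^4$ when $|k|\leq r$. These
frequencies contribute at most
\[
Cr^6(\fa+\fb)^2+Cr^3\fa^2+C_Rr^5\fb^2 .
\]
Hence, with $C$ independent of $R$,
\begin{equation}\label{E}
\CE_{N-1}\leq C\CD_N+CR^{-4}(1+t)\CD_0
+C_R\big\{(1+t)^{-\frac34}\fa^2+(1+t)^{-\frac54}\fb^2\big\}.
\end{equation}
Define
\begin{gather*}
\CZ(t)=(1+t)\CE_{N-1}(t)+\int_0^t(1+s)\CD_{N-1}(s)\,ds,\\
X(t)^2=\sup_{0\leq s\leq t}(1+s)^{-1/4}\CZ(s).
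\end{gather*}
Take $m=N-1$ and $t_2=t$ in \eqref{st.1}. Integrate over $t_1\in[0,t]$ and
add the case $t_1=0$. This gives
$\CZ(t)\leq C\eps^2+C\int_0^t\CE_{N-1}\,ds$. Insert \eqref{E}, use
$\int_0^\infty\CD_N\,ds\leq C\eps^2$, and fix $R$ so large that the term
$CR^{-4}\CZ(t)$ is absorbed. We arrive at
\begin{equation}\label{Z}
\CZ(t)\leq C\eps^2+C\int_0^t
\big\{(1+s)^{-\frac34}\fa(s)^2+(1+s)^{-\frac54}\fb(s)^2\big\}\,ds .
\end{equation}

By definition, $\CE_{N-1}(s)\leq X(t)^2(1+s)^{-3/4}$ for $s\leq t$. Apply
the Cauchy-Schwarz inequality on each dyadic interval of $1+s$ and sum.
This gives
\begin{equation}\label{Dh}
\int_0^t\CD_{N-1}^{1/2}\,ds\leq CX(t)(1+t)^{1/8}.
\end{equation}
By \eqref{st.1}, the same integral is at most $C\eps(1+t)^{1/2}$. The
geometric mean of the two bounds, with weights $\frac23$ and $\frac13$, is
$C\eps^{1/3}X^{2/3}(1+t)^{1/4}$. From \eqref{h} we conclude that
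\[
\fa^2\leq C(\eps^2+X^4),\qquad
\fb\leq C(\eps^{1/3}X^{2/3}+X^2)(1+t)^{1/4}.
\]
Now \eqref{Z} gives $X^2\leq C(\eps^2+\eps^{2/3}X^{4/3}+X^4)$. By Young's
inequality, $X^2\leq C\eps^2+CX^4$. The function $X$ is continuous and
$X(0)\leq\eps$. For small $\eps$ it follows that $X\leq C\eps$ for all
time, which proves \eqref{dec.1}.

\smallskip
\emph{Lower bound.} By the hypothesis on $\hat B_0$ and \eqref{OmB}, there
is $c_0>0$ such that $\|\Om(0)\|_{L^2(|k|\leq r)}\geq c_0r^{3/2}$ for all
small $r$. Integrate \eqref{low.1} in time and take the norm of
$L^2(|k|\leq r)$. By Minkowski's inequality, \eqref{split}, \eqref{Dh} and
the bound on $\fb$, we have for $t\geq1$
\[
\|\Om(t)\|_{L^2(|k|\leq r)}\geq c_0r^{3/2}-Cr^2t^{1/8}-Cr^{5/2}t^{1/4}.
\]
By \eqref{OmB} and \eqref{dec.1}, replacing $\Om(t)$ by $\hat B(t)$ costs
at most $Crt^{-3/8}$. Take $r=\theta t^{-1/4}$. For large $t$,
\[
t^{3/8}\|B(t)\|\geq c_0\theta^{3/2}-C\theta^2-C\theta^{5/2}
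-C\theta t^{-1/4}.
\]
A small fixed $\theta>0$ gives \eqref{dec.2}. \qed

\subsection{Instability}\leavevmode

\medskip
\noindent{\bf Proof of Theorem \ref{thm.in}:}
Choose $\eps_*\leq\de_1$ so that Lemma \ref{lem.zero} holds with
$\de=\eps_*$. Suppose that the conclusion fails for some $\eps'$, which we
may take smaller than $\eps_*$. By Lemma \ref{lem.loc}, all data as in the
statement then generate global solutions with $\CE_N\leq\eps_*^2$.

Write $y=(x,\xi)$ and $y_0=(x_0,0)$. Take a nonzero
$g_0\in C_c^\infty(\R^6)$ that is odd in $\xi$. For $0<h\leq1$ put
\[
u_0^h(y)=h^{N-3}g_0\Big(\frac{y-y_0}h\Big),\qquad E_0^h=B_0^h=0 .
\]
The constraints hold by oddness. Moreover
$\|\na_y^ju_0^h\|=h^{N-j}\|\na_y^jg_0\|$ and $|u_0^h|\leq\sup|g_0|$, and
the supports stay in a fixed compact set. After multiplying $g_0$ by a
small constant, these data are admissible and satisfy
$\CE_N(0)^{1/2}\leq\eps'$ for all $h$.

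Let $U^h$ be the corresponding solutions. Lemma \ref{lem.zero} gives
\begin{equation}\label{in.1}
\sup_{t\geq0}\CE_0(t)\leq Ch^{2N},\qquad
\int_0^T\|u^h\|_\nu^2\,dt\leq C(1+T)h^{2N}.
\end{equation}
By the inequality
$\|g\|_{L^\infty_x}\leq C\|g\|^{1-\frac3{2N}}\|\na^Ng\|^{\frac3{2N}}$,
\begin{equation}\label{in.2}
\sup_{t,x}\big(|u^h|_2+|[E^h,B^h]|\big)\leq Ch^{N-3/2}.
\end{equation}
The rescaled functions $g^h(t,y)=h^{3-N}u^h(t,y_0+hy)$ satisfy
$\|g^h\|=h^{-N}\|u^h\|$ and $\|\na_y^Ng^h\|=\|\na_y^Nu^h\|$. So they are
bounded in $L^\infty(0,\infty;H^N)$. Along a sequence $h\to0$ they have a
weak-$*$ limit
\begin{equation}\label{in.3}
g\in L^\infty(0,\infty;H^N).
\end{equation}

To identify $g$, take $\Phi\in C_c^\infty([0,\infty)\times\R^6)$ and test
the kinetic equation with $\Phi^h=h^{-N-3}\Phi(t,(y-y_0)/h)$. We have
\[
(u^h,\Phi^h)=(g^h,\Phi),\qquad
\|\Phi^h\|+h\|\na_\xi\Phi^h\|\leq Ch^{-N},
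\]
and $|\xi|\leq Ch$ on the support of $\Phi^h$. Use \eqref{in.1},
\eqref{in.2} and \eqref{Ga}, and integrate by parts in the term with
$\FF$. With constants depending on $\Phi$,
\begin{gather*}
|(\rho Ku^h,\Phi^h)|\leq
C\|\mathbf 1_{|\xi|\leq Ch}K\|_{L^2_\xi\to L^2_\xi},\qquad
|(\si E^h\cdot\xi\FM^{1/2},\Phi^h)|\leq Ch^{5/2},\\
|(\FF u^h,\Phi^h)|\leq Ch^{N-5/2},\qquad
\int_0^\infty|(\si\Ga(u^h,u^h),\Phi^h)|\,dt\leq Ch^{N-3/2}.
\end{gather*}
All four bounds tend to zero, because $K$ is compact and $N\geq3$.

The vector field $\mathbf v(y)=(\xi,\na\phi+\xi\times\bar B)$ of $\FT$
vanishes at $y_0$, and its derivative there is $\mathbb J$. Hence
$h^{-1}\mathbf v(y_0+hy)\to\mathbb Jy$ and
$(\rho\nu)(y_0+hy)\to\nu_0\rho(x_0)$, locally uniformly. Thus $g$ is a
weak solution of
\[
\pa_tg+(\mathbb Jy)\cdot\na_yg+\nu_0\rho(x_0)g=0,\qquad g(0)=g_0 .
\]
Therefore $g(t,y)=e^{-\nu_0\rho(x_0)t}g_0(e^{-t\mathbb J}y)$.

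Let $v\in\mathbb C^6$ be an eigenvector of $\mathbb J$ for the eigenvalue
with real part $-\ga$. Since $\mathbb J$ has zero trace, its flow
preserves volume, and
\[
\|(v\cdot\na_y)^Ng(t)\|
=e^{(N\ga-\nu_0\rho(x_0))t}\,\|(v\cdot\na_y)^Ng_0\| .
\]
The last norm is positive, because the symbol of $v\cdot\na_y$ vanishes
only on a null set. So the left side is unbounded as $t\to\infty$. This
contradicts \eqref{in.3}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}:}
With $s=|x|^2/\ell^2$, the eigenvalues of $\na^2\phi$ are
$q\ell^{-2}e^{-s/2}$, twice, and $q\ell^{-2}(1-s)e^{-s/2}$. Hence
\[
\sup|\na^2\phi|=q\ell^{-2},\qquad\na^2\phi(0)=q\ell^{-2}I,\qquad
\inf\rho=\rho(0)=e^{-q}.
\]
It follows that $\nb\geq e^{-q}-3q\ell^{-2}>0$. As $\nb-1$ is a Schwartz
function, \eqref{nb} holds and $\nb-1\in L^{6/5}$. Condition \eqref{H} is
exactly $N<N_*$.

For the instability, let $x_0=0$ and $\ga=\sqrt q/\ell$, and choose a unit
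vector $e$ with $e\times\bar B=0$. Then
$\mathbb J(e,-\ga e)=-\ga(e,-\ga e)$. The condition $N\ga>\nu_0\rho(0)$ of
Theorem \ref{thm.in} is exactly $N>N_*$. \qed

\end{document}
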